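\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\src}{\mathbf{s}}
\newcommand{\rng}{\mathbf{r}}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Universal groups for type semigroups]{Groups that realize all countable refinement monoids as type semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{type semigroup} of a group action on a locally compact zero-dimensional space is the monoid generated by the equidecomposability types of compact open sets. Call a group \emph{universal} if its actions realize all countable conical refinement monoids in this way. By a theorem of F.~Wehrung, universal groups exist. We prove that a group is universal if and only if it contains a nonabelian free subgroup. For monoids with order-unit and actions on compact spaces, the corresponding condition is that some subgroup of finite index maps onto a free group of infinite rank.

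Both results come from one construction. For each countable group~$Q$ we build a countable conical refinement monoid~$M_Q$, with a faithful state, such that every ample groupoid with type semigroup~$M_Q$ has an isotropy group mapping onto~$Q$. Likewise, every unital von Neumann regular ring~$R$ with $V(R)\cong M_Q$ has as a factor a matrix ring over a division ring whose multiplicative group maps onto~$Q$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{space} we mean a Hausdorff space with a basis of compact open sets. For an action of a group~$G$ on a space~$X$, the \emph{type semigroup} $\Typ(G,X)$ is the commutative monoid with generators~$[U]$, for $U\subseteq X$ compact open, and relations
\[
[\varnothing]=0,\qquad [U\sqcup V]=[U]+[V],\qquad [gU]=[U]\quad\text{for }g\in G.
\]
The definition extends to any ample groupoid~$\cG$, giving a monoid $\Typ\cG$. A \emph{realization} of a monoid~$M$ is an action, or an ample groupoid, whose type semigroup is isomorphic to~$M$.

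Type semigroups are conical refinement monoids. P.~Ara and R.~Exel show in~\cite{AE} that every finitely generated conical monoid embeds into the type semigroup of an action of a free group. F.~Wehrung, building on work of H.~Dobbertin~\cite{Dob}, proves in~\cite{W17} that every countable conical refinement monoid is realized by an action of some group. This leaves the problem of determining which groups are needed. We call a group \emph{universal} if every countable conical refinement monoid is realized by one of its actions.

Finitely generated conical refinement monoids are realized by amenable groupoids, by a theorem of P.~Ara, J.~Bosa, E.~Pardo, and A.~Sims~\cite{ABPS}. In general, amenability imposes restrictions. Type semigroups of supramenable groups are strongly separative \cite[Chapter~5]{W17}. In the minimal case, dynamical comparison corresponds to almost unperforation of the type semigroup (cf.~\cite{Kerr,ABBL}), so comparison theorems exclude certain simple monoids. See the recent dichotomy of G.~Elek and \'A.~Tim\'ar~\cite{ET} for minimal amenable groupoids, and the examples without comparison of P.~Boldrini and A.~Prasad~\cite{BP}. These restrictions say nothing about nonamenable groups without free subgroups, such as those of~\cite{Ol,Monod}. As far as we know, no nonamenable group was known not to be universal.

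In Section~\ref{S:Monoid} we attach to each countable group~$Q$ a countable conical refinement monoid~$M_Q$. It has three distinguished ideals, and the multiplication table of~$Q$ can be read from the diagram of its quotients by sums of those ideals. In Section~\ref{S:Isotropy} we prove that every realization of~$M_Q$ has an isotropy group mapping onto~$Q$ (cf. Theorem~\ref{T:Main}). We do not assume the groupoid to be Hausdorff, effective, or second countable. As~$M_Q$ has a faithful state, no nonempty compact open set in a realization is paradoxical.

In Section~\ref{S:Universal} we deduce that the universal groups are exactly those containing a free group of rank two (cf. Theorem~\ref{T:Universal}). Thus the dividing line is not amenability. We also solve the corresponding problem for compact spaces (cf. Theorem~\ref{T:Compact}).

Section~\ref{S:Rings} concerns the question whether every countable conical refinement monoid is the monoid~$V(R)$ of a von Neumann regular ring (cf.~\cite{Ara09,ABP,ABCPV}). We do not settle that question. We prove that a positive answer requires, among the simple artinian factors of the rings used, matrix rings over division rings whose multiplicative groups have arbitrary countable quotients.

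\section{Basic concepts}\label{S:Basic}

We put $\NN=\{0,1,2,\dots\}$, and we write~$F_2$ and~$F_\omega$ for the free groups of rank two and of countably infinite rank.

All monoids are commutative and written additively, and $a\le b$ means that $a+x=b$ for some~$x$. A monoid is \emph{conical} if $a+b=0$ implies $a=b=0$. A \emph{refinement} of an equation $\sum_ia_i=\sum_jb_j$ is a matrix $(c_{ij})$ with row sums~$a_i$ and column sums~$b_j$. In a \emph{refinement monoid} every equation $a_1+a_2=b_1+b_2$ has a refinement. An \emph{ideal} of~$M$ is a submonoid~$N$ closed downwards under~$\le$. The quotient $M/N$ identifies~$a$ and~$b$ if $a+r=b+t$ for some $r,t\in N$. An element~$u$ is an \emph{order-unit} if each element lies below a multiple of~$u$. A \emph{faithful state} is then a homomorphism to $[0,\infty)$ that sends~$u$ to~$1$ and vanishes only at~$0$.

An \emph{ample groupoid} is an \'etale groupoid~$\cG$ whose unit space~$\cG^{0}$ is a space in the above sense. Its compact open bisections form a basis of its topology. The source and range maps are~$\src$ and~$\rng$, and a bisection~$B$ goes \emph{from} $\src(B)$ \emph{to} $\rng(B)$. The \emph{isotropy group} at a unit~$p$ consists of the arrows from~$p$ to~$p$.

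Let~$\cG^{\NN}$ be the product of~$\cG$ with the discrete pair groupoid $\NN\times\NN$. Its unit space is $\cG^0\times\NN$, and it has the same isotropy groups as~$\cG$. The elements of $\Typ\cG$ are the classes~$[U]$ of compact open subsets of $\cG^0\times\NN$, where $[U]=[V]$ if some compact open bisection of~$\cG^\NN$ goes from~$U$ to~$V$. Addition is the union of disjoint representatives. Hence $[U]=0$ only for $U=\varnothing$, and every decomposition of~$[U]$ as a finite sum comes from a partition of~$U$ into compact open sets.

For a transformation groupoid $G\ltimes X$ this monoid is $\Typ(G,X)$, and the isotropy groups are the point stabilizers. The various descriptions of the type semigroup are compared in \cite[Section~5]{RS} and \cite[Section~7]{ABPS}.

\section{A refinement monoid attached to a group}\label{S:Monoid}

Fix a countable group~$Q$.

\begin{definition}
A \emph{$Q$-system} is a pair $(I,E)$, where~$I$ is a monoid and~$E$ is a set with commuting actions of~$I$ and~$Q$, written $x+r$ and $qx$. We let~$Q$ act trivially on~$I$. A finite sum of elements of $I\sqcup E$ is defined when at most one summand lies in~$E$.

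The system is \emph{connected} if for all $x,y\in E$ there are $r,t\in I$ with $x+r=y+t$. A \emph{weight} is an additive $Q$-invariant map $\mu\colon I\sqcup E\to\QQ_{\ge0}$ that vanishes only at $0\in I$.

An \emph{equation} of $(I,E)$ is an equality $a_1+a_2=b_1+b_2$, where $a_2,b_2\in I$ and $a_1,b_1$ lie both in~$I$ or both in~$E$. In a refinement of it, $c_{11}$ has the same sort as~$a_1$, and the other entries lie in~$I$.
\end{definition}

The $Q$-systems form a two-sorted variety, so we may adjoin generators and relations to them. Adjoining refinements to a monoid one at a time is a known method, see~\cite{W98} and~\cite{AE}. We need an equivariant version.

\begin{lemma}\label{L:Step}
Let $(I,E)$ be a countable connected $Q$-system with a weight~$\mu$, and let $a_1+a_2=b_1+b_2$ be an equation of $(I,E)$. Then $(I,E)$ embeds into a countable connected $Q$-system $(I',E')$ such that the equation has a refinement in $(I',E')$, the weight extends to $(I',E')$, and each element of~$I'$ lies below an element of~$I$.
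\end{lemma}

\begin{proof}
If one of the four terms is~$0$, a refinement already exists. Suppose that none is. Let $(I^*,E^*)$ be obtained from $(I,E)$ by freely adjoining generators~$c_{ij}$, for $i,j\in\{1,2\}$, of the sorts prescribed above. Let $(I',E')$ be its quotient by the relations
\begin{equation}\label{E:Rel}
a_i=c_{i1}+c_{i2},\qquad b_j=c_{1j}+c_{2j}\qquad(i,j\in\{1,2\}).
\end{equation}

Each element of $I^*\sqcup E^*$ has the form
\[
g=z+q\sum_{i,j}k_{ij}c_{ij},\qquad z\in I\sqcup E,\quad q\in Q,\quad k_{ij}\in\NN.
\]
Here~$z$ and the~$k_{ij}$ are unique. If~$c_{11}$ has sort~$E$ and $k_{11}=1$, then~$q$ is unique, and otherwise~$q$ plays no role. Define the \emph{degree} of~$g$ as $k_{11}+k_{22}-k_{12}-k_{21}$.

Assume that~$g$ has degree zero. Then $k_{ij}=m_i+n_j$, with $m_i=k_{i1}$ and $n_j=k_{1j}-k_{11}$. The other integer solutions are the $(m_i+\ell,n_j-\ell)$, for $\ell\in\mathbb{Z}$. The solution with $\min(n_1,n_2)=0$ is nonnegative. For any nonnegative solution put
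\[
\rho(g)=z+q(m_1a_1+m_2a_2+n_1b_1+n_2b_2)\in I\sqcup E.
\]
This sum is defined because $m_1+n_1=k_{11}$. It does not depend on the solution because $a_1+a_2=b_1+b_2$. On elements of degree zero, $\rho$ is additive and $Q$-equivariant. It fixes $I\sqcup E$ pointwise, and the two sides of each relation~\eqref{E:Rel} have degree zero and the same image under~$\rho$.

The congruence generated by~\eqref{E:Rel} is the equivalence relation generated by the pairs $(g+qv,\,g+qv')$, where $v=v'$ is one of those relations, $q\in Q$, and $g\in I^*\sqcup E^*$ is such that the sums are defined. Both members of such a pair have the degree of~$g$. If that degree is zero, both are sent by~$\rho$ to $\rho(g)+q\rho(v)$. So~$\rho$ is defined and constant on the class of each element of $I\sqcup E$. Hence $(I,E)$ embeds into $(I',E')$.

The positive values $\mu(c_{ij})=\mu(a_i)\mu(b_j)/\mu(a_1+a_2)$ respect~\eqref{E:Rel}, so they extend~$\mu$ to a weight. Each new generator of sort~$I$ lies below an element of~$I$, hence so does each element of~$I'$. Finally, an element of~$E'$ has the form $x+r$ with $x\in E$ and $r\in I'$, or, if~$c_{11}$ has sort~$E$, the form $qc_{11}+r$. In the latter case $qc_{11}+c_{12}=qa_1\in E$. As $(I,E)$ is connected, so is $(I',E')$.
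\end{proof}

\begin{lemma}\label{L:System}
There is a countable connected $Q$-system $(I,E)$ with a weight such that every equation has a refinement, $I$ has an order-unit, and some $o\in E$ has trivial stabilizer in~$Q$.
\end{lemma}

\begin{proof}
Put $I_0=\NN$ and $E_0=Q\sqcup\{e_1,e_2,\dots\}$. Set $q+n=e_n$ and $e_m+n=e_{m+n}$ for $q\in Q$ and $m,n\ge1$. Let~$Q$ act on itself by left multiplication and fix each~$e_n$. This system is connected. The formulas $\mu(n)=n$, $\mu(q)=1$, and $\mu(e_n)=n+1$ define a weight. Let $o\in E_0$ be the identity of~$Q$.

Given $(I_n,E_n)$, apply Lemma~\ref{L:Step} successively to its countably many equations, and let $(I_{n+1},E_{n+1})$ be the union of the resulting chain. The union of all the $(I_n,E_n)$ is as required. Indeed $1\in I_0$ remains an order-unit, and the elements~$qo$ remain distinct because all the maps are embeddings.
\end{proof}

Fix $(I,E)$, $\mu$, and~$o$ as in Lemma~\ref{L:System}. The weight shows that~$I$ is conical. Let~$Q$ act diagonally on~$E^3$, and put
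\[
J=I^3,\qquad T=E^3/Q.
\]
We write $[x]=[x_1,x_2,x_3]$ for the orbit of $x\in E^3$, and we set $c=[o,o,o]$. The monoid~$J$ acts on~$T$ by $[x]+r=[x+r]$. Connectedness gives:
\begin{equation}\label{E:Conn}
\text{for all }a,b\in T\text{ there are }r,t\in J\text{ such that }a+r=b+t.
\end{equation}

The monoid below is the enveloping monoid of the partial monoid $J\sqcup T$, in the sense of \cite[Chapter~2]{W17}. We include its short construction.

\begin{proposition}\label{P:Monoid}
There are a countable conical refinement monoid~$M_Q$, with an order-unit and a faithful state, and a homomorphism $\rk\colon M_Q\to\NN$, such that:
\begin{enumerate}
\item $\rk^{-1}(0)=J$ as a monoid, and $\rk^{-1}(1)=T$ as a $J$-set.
\item $J\cup T$ generates~$M_Q$, and $\rk$ induces an isomorphism $M_Q/J\cong\NN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give the elements of~$J$ rank~$0$ and those of~$T$ rank~$1$. A finite sum in $S=J\sqcup T$ is defined when its total rank is at most~$1$.

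An equation $a_1+a_2=b_1+b_2$ in~$J$ can be refined coordinatewise. Given $[x]+r=[y]+t$ in~$T$, we may choose the representative~$y$ so that $x+r=y+t$ in~$E^3$, and again refine coordinatewise. By the usual induction on the number of terms, every equality between two nonempty sums in~$S$ has a refinement in~$S$.

For nonempty finite families in~$S$, of any total rank, let $(a_i)\approx(b_j)$ mean that some matrix over~$S$ has row sums~$a_i$ and column sums~$b_j$. This relation is reflexive, symmetric, and compatible with concatenation. Suppose that $(u_{ij})$ witnesses $(a_i)\approx(b_j)$ and that $(v_{jk})$ witnesses $(b_j)\approx(d_k)$. For each~$j$, let $(w_{ijk})_{i,k}$ refine $\sum_iu_{ij}=\sum_kv_{jk}$. Then $(\sum_jw_{ijk})_{i,k}$ witnesses $(a_i)\approx(d_k)$. So~$\approx$ is transitive.

Let~$M_Q$ be the set of $\approx$-classes, under concatenation. It is a countable commutative monoid with zero the class of~$(0)$. An equation $\alpha_1+\alpha_2=\beta_1+\beta_2$ in~$M_Q$ is witnessed by a matrix with four blocks, and the classes of those blocks refine it. Total rank defines~$\rk$. A family of total rank at most~$1$ is equivalent to its sum, and $(a)\approx(b)$ only if $a=b$. This proves~(1), and~(2) follows from~\eqref{E:Conn}.

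If~$u$ is an order-unit of~$J$, then $c+u$ is an order-unit of~$M_Q$, by~\eqref{E:Conn}. Adding the weights of the three coordinates gives an additive map on~$S$ that vanishes only at~$0$. It extends to~$M_Q$, and after normalization it is a faithful state. In particular~$M_Q$ is conical.
\end{proof}

For $i\in\{1,2,3\}$, let $J_i\subseteq J$ be the $i$-th factor. As~$I$ is conical, each~$J_i$ is an ideal of~$M_Q$, and so is each sum of some of them.

\section{Isotropy groups of the realizations}\label{S:Isotropy}

Let $\Lambda\subseteq\{1,2,3\}$. On any $J$-set, let $a\equiv_\Lambda b$ mean that $a+r=b+t$ for some $r,t\in J$ with $r_i=t_i=0$ for all $i\in\Lambda$. This is an equivalence relation. We abbreviate $\equiv_{\{i\}}$ and $\equiv_{\{i,j\}}$ to $\equiv_i$ and $\equiv_{ij}$. In~$T$ we have
\begin{equation}\label{E:Equiv}
[x]\equiv_\Lambda[y]\iff\text{there is }q\in Q\text{ such that }qx_i=y_i\text{ for all }i\in\Lambda.
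\end{equation}
The direct implication is immediate. For the converse, apply connectedness to~$qx_i$ and~$y_i$ for each $i\notin\Lambda$.

The next definition isolates what we need from a realization of~$M_Q$.

\begin{definition}\label{D:Cover}
Let~$\Gamma$ be a group. A \emph{$\Gamma$-cover} of~$T$ is a set~$\tT$ with commuting actions of~$J$ and~$\Gamma$, together with a $J$-equivariant map $\pi\colon\tT\to T$, such that:
\begin{enumerate}
\item[(C1)] The map~$\pi$ is onto, and its fibers are the $\Gamma$-orbits.
\item[(C2)] For all $x,y\in\tT$ there is $w\in\tT$ with $x,y\in w+J$.
\item[(C3)] If $i\ne j$, $x\equiv_iy$, and $x\equiv_jy$, then $\pi(x)\equiv_{ij}\pi(y)$.
\end{enumerate}
\end{definition}

Conditions (C2) and (C3) express patching, as in J.~Milnor's description of projective modules over a pullback \cite[Section~2]{Milnor}. The final computation below is the classical one showing that isotopic groups are isomorphic (cf.~\cite{Albert}).

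\begin{lemma}\label{L:Rigid}
If~$T$ has a $\Gamma$-cover, then~$Q$ is a homomorphic image of~$\Gamma$.
\end{lemma}

\begin{proof}
Fix $a\in\tT$ with $\pi(a)=c$. Say that $v\in\tT$ \emph{patches} $(\gamma_1,\gamma_2,\gamma_3)\in\Gamma^3$ if $v\equiv_i\gamma_ia$ for each~$i$.

Every triple is patched by some element. Indeed, applying (C2) twice we find $w\in\tT$ and $r^1,r^2,r^3\in J$ with $\gamma_ia=w+r^i$, and we take $v=w+(r^1_1,r^2_2,r^3_3)$.

Suppose that~$v$ patches $(\gamma_1,\gamma_2,\gamma_3)$. Then $\pi(v)\equiv_ic$ for each~$i$. So, by~\eqref{E:Equiv},
\[
\pi(v)=[q_1o,q_2o,q_3o]\quad\text{for some }q_1,q_2,q_3\in Q.
\]
We claim that, for $i<j$, the element $q_i^{-1}q_j$ depends only on $(\gamma_i,\gamma_j)$. Let~$v'$ patch a triple with the same $i$-th and $j$-th entries, and write $\pi(v')=[q'_1o,q'_2o,q'_3o]$. Then $v\equiv_iv'$ and $v\equiv_jv'$, so $\pi(v)\equiv_{ij}\pi(v')$ by~(C3). As~$o$ has trivial stabilizer, \eqref{E:Equiv} yields $q\in Q$ with $q'_i=qq_i$ and $q'_j=qq_j$. This proves the claim.

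Put $d_{ij}(\gamma_i,\gamma_j)=q_i^{-1}q_j$. For all $\alpha,\beta,\gamma\in\Gamma$ we have
\begin{align}
d_{12}(\alpha,\beta)&=d_{13}(\alpha,1)\,d_{23}(\beta,1)^{-1},\label{E:Cocycle}\\
d_{12}(\gamma\alpha,\gamma\beta)&=d_{12}(\alpha,\beta),\label{E:Inv}\\
d_{ij}(1,1)&=1.\label{E:Unit}
\end{align}
For~\eqref{E:Cocycle}, take~$v$ patching $(\alpha,\beta,1)$. For~\eqref{E:Inv}, note that~$\gamma v$ patches $(\gamma\alpha,\gamma\beta,\gamma)$ and that $\pi(\gamma v)=\pi(v)$. For~\eqref{E:Unit}, note that~$a$ patches $(1,1,1)$.

Define $h\colon\Gamma\to Q$ by $h(\beta)=d_{12}(1,\beta)$. By \eqref{E:Inv} and~\eqref{E:Cocycle},
\[
h(\alpha\beta)=d_{12}(\alpha^{-1},\beta)=d_{13}(\alpha^{-1},1)\,d_{23}(\beta,1)^{-1}.
\]
Setting $\beta=1$, and then $\alpha=1$, we see from~\eqref{E:Unit} that the two factors on the right are $h(\alpha)$ and $h(\beta)$. Thus~$h$ is a homomorphism.

Let $q\in Q$. By (C1) there is $v\in\tT$ with $\pi(v)=[o,qo,o]$. Fix~$i$. By~\eqref{E:Equiv} we have $\pi(v)\equiv_i\pi(a)$, so $\pi(v+r)=\pi(a+t)$ for some $r,t\in J$ with $r_i=t_i=0$. By (C1) there is $\gamma_i\in\Gamma$ with $v+r=\gamma_ia+t$. Hence~$v$ patches $(\gamma_1,\gamma_2,\gamma_3)$, and $q=d_{12}(\gamma_1,\gamma_2)=h(\gamma_1^{-1}\gamma_2)$. Therefore~$h$ is onto.
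\end{proof}

\begin{theorem}\label{T:Main}
Let~$\cG$ be an ample groupoid with $\Typ\cG\cong M_Q$. Then~$\cG$ has a unit whose isotropy group maps onto~$Q$ and whose orbit has finite intersection with each compact subset of~$\cG^0$.
\end{theorem}

\begin{proof}
It suffices to find such a unit of~$\cG^\NN$, so we work in that groupoid. Put $X=\cG^0\times\NN$, identify $\Typ\cG$ with~$M_Q$, and write $\rk U=\rk[U]$. All bisections below are compact open.

\emph{The orbit.} Let~$O$ be the set of points of~$X$ with no compact open neighborhood of rank zero. It is invariant. If $\rk U=1$, then the compact open subsets of~$U$ of rank one form an ultrafilter. So they are exactly those containing a certain point~$p_U$, and $U\cap O=\{p_U\}$. By Proposition~\ref{P:Monoid}(2), every compact open set can be partitioned into compact open sets of rank at most one. Hence
\[
\rk U=\card(U\cap O)\quad\text{for every compact open }U\subseteq X,
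\]
and each point of~$O$ has the form~$p_U$.

If~$U$ and~$V$ have rank one, then by~\eqref{E:Conn} there is a bisection from $U\sqcup W$ to $V\sqcup W'$, with~$W$ and~$W'$ of rank zero. It must send~$p_U$ to~$p_V$. So~$O$ is a single orbit. Fix $p\in O$ and let~$\Gamma$ be the isotropy group at~$p$. By Lemma~\ref{L:Rigid}, it remains to construct a $\Gamma$-cover of~$T$.

\emph{The cover.} Consider the pairs $(U,g)$, where~$U$ is compact open of rank one and~$g$ is an arrow from~$p_U$ to~$p$. Identify $(U,g)$ with $(V,h)$ if some bisection from~$U$ to~$V$ contains $h^{-1}g$. This is an equivalence relation. Let~$\tT$ be the set of classes, and put
\[
\gamma(U,g)=(U,\gamma g),\qquad(U,g)+[W]=(U\sqcup W,g),\qquad\pi(U,g)=[U],
\]
where $\gamma\in\Gamma$ and~$W$ is a set of rank zero chosen disjoint from~$U$. These formulas define commuting actions and a $J$-equivariant map.

The map~$\pi$ is onto because~$O$ is one orbit, and it is $\Gamma$-invariant. Let $(U,g)$ and $(V,h)$ have the same image. Choose a bisection from~$U$ to~$V$, and let~$b$ be its arrow from~$p_U$ to~$p_V$. Then $(V,h)=(U,hb)=(hbg^{-1})(U,g)$ in~$\tT$. This proves~(C1).

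Given any $(U,g)$ and $(V,h)$, there is a bisection~$B$ such that
\begin{equation}\label{E:Germ}
h^{-1}g\in B,\qquad\src(B)\subseteq U,\qquad\rng(B)\subseteq V.
\end{equation}
The element $w=(\src(B),g)=(\rng(B),h)$ witnesses~(C2).

\emph{Condition} (C3). For $k\in\{1,2,3\}$, let~$X_k$ be the union of the compact open sets whose class lies in~$J_k$. As the~$J_k$ are ideals with pairwise zero intersections, the~$X_k$ are invariant and pairwise disjoint. A compact open set~$W$ of rank zero can be partitioned into three compact open sets with classes in~$J_1$, $J_2$, and~$J_3$. These must be the sets $W\cap X_k$. Thus $W\cap X_k$ is compact open, and its class is the $k$-th component of~$[W]$.

Now suppose that $(U,g)\equiv_k(V,h)$ for both $k\in\{i,j\}$. For each such~$k$ there is a bisection~$B_k$, containing $h^{-1}g$, from $U\sqcup W_k$ to $V\sqcup W'_k$, where~$W_k$ and~$W'_k$ are disjoint from~$X_k$. As $B_i\cap B_j$ is open, we can choose $B\subseteq B_i\cap B_j$ satisfying~\eqref{E:Germ}. Then~$B_k$ sends $\src(B)$ onto $\rng(B)$. Since~$X_k$ is invariant, $B_k$ restricts to a bisection
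\[
\text{from }(U\setminus\src(B))\cap X_k\text{ to }(V\setminus\rng(B))\cap X_k.
\]
Hence the elements $r=[U\setminus\src(B)]$ and $t=[V\setminus\rng(B)]$ of~$J$ satisfy $r_i=t_i$ and $r_j=t_j$. As $[U]=[\src(B)]+r$ and $[V]=[\src(B)]+t$, we obtain $[U]\equiv_{ij}[V]$.
\end{proof}

A group that maps onto~$F_2$ contains a copy of~$F_2$, and the isotropy groups of an amenable groupoid are amenable (cf.~\cite{ADR}). This gives the following consequence.

\begin{corollary}\label{C:Free}
Every ample groupoid realizing~$M_{F_2}$ has an isotropy group containing~$F_2$. In particular it is not amenable.
\end{corollary}

\section{Universal groups}\label{S:Universal}

For the positive direction we use the following theorem of F.~Wehrung \cite[Theorem~4.8.9]{W17}, stated here through Stone duality; see also \cite[Theorem~4.26]{Ara26}.

\begin{theorem}\label{T:Wehrung}
Every countable conical refinement monoid is isomorphic to $\Typ(H,X)$ for some action of a group~$H$ on a space~$X$.
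\end{theorem}

The next two lemmas are routine adjustments of that result.

\begin{lemma}\label{L:Restrict}
If~$Y$ is an open set of units meeting every orbit of an ample groupoid~$\cG$, then $\Typ(\cG|_Y)\cong\Typ\cG$. In particular, if a subgroup~$H$ of~$G$ acts on a space~$X$, then $\Typ(G,G\times_HX)\cong\Typ(H,X)$.
\end{lemma}

\begin{proof}
The natural map is one-to-one, because a bisection between subsets of $Y\times\NN$ lies in $(\cG|_Y)^\NN$. It is onto, because each compact open set splits into finitely many pieces that bisections move into $Y\times\NN$. For the second assertion, $X$ is an open subset of the induced space $G\times_HX$ meeting every orbit, and the restriction of the transformation groupoid to it is $H\ltimes X$.
\end{proof}

\begin{lemma}\label{L:Fomega}
Every countable conical refinement monoid~$M$ is realized by an action of~$F_\omega$ on a space. If~$M$ has an order-unit, the space can be taken compact.
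\end{lemma}

\begin{proof}
Take~$H$ and~$X$ from Theorem~\ref{T:Wehrung}. An equidecomposition involves only finitely many sets and group elements. Closing off in countably many steps, we find a countable subgroup~$H_0$ and a countable $H_0$-invariant ring~$\mathcal{B}$ of compact open sets with two properties: the classes of the members of~$\mathcal{B}$ generate~$M$, and any two equidecomposable finite families from~$\mathcal{B}$ are equidecomposable using~$\mathcal{B}$ and~$H_0$. The action of~$H_0$ on the Stone space of~$\mathcal{B}$ realizes~$M$. So we may assume that~$H$ is countable, and then let~$F_\omega$ act through a surjection onto~$H$.

Suppose that~$M$ has an order-unit. Represent it by a compact open subset of $X\times\NN$, and let~$U$ be the projection of that set to~$X$. Then~$[U]$ is an order-unit, so~$U$ meets every orbit. For $h\in H$, let~$\tau_h$ be the homeomorphism of the compact space $Z=U\times\{0,1\}$ that exchanges $(x,0)$ with $(hx,1)$, for each $x\in U\cap h^{-1}U$, and fixes all other points. Let~$H'$ be the countable group generated by the~$\tau_h$.

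The set $U\times\{0\}$ meets every $H'$-orbit. Each element of~$H'$ acts on the first coordinate locally by elements of~$H$, and $\tau_1\tau_h(x,0)=(hx,0)$ for $x\in U\cap h^{-1}U$. So the two actions induce the same equidecomposability relation on finite families of compact open subsets of $U\cong U\times\{0\}$. By Lemma~\ref{L:Restrict}, $\Typ(H',Z)\cong\Typ(H,X)\cong M$. Finally let~$F_\omega$ act through~$H'$.
\end{proof}

\begin{theorem}\label{T:Universal}
For any group~$G$, the following are equivalent:
\begin{enumerate}
\item Every countable conical refinement monoid is realized by an action of~$G$.
\item The monoid~$M_{F_2}$ is realized by an action of~$G$.
\item The group~$G$ contains a free subgroup of rank two.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{P:Monoid} gives $(1)\Rightarrow(2)$, and Corollary~\ref{C:Free} gives $(2)\Rightarrow(3)$. If~(3) holds, then~$G$ contains~$F_\omega$, and~(1) follows from Lemmas~\ref{L:Fomega} and~\ref{L:Restrict}.
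\end{proof}

Thus the single monoid~$M_{F_2}$ is realized by no torsion group, by no group satisfying a nontrivial law, and by none of the nonamenable groups without free subgroups of~\cite{Ol,Monod}.

\begin{theorem}\label{T:Compact}
For any group~$G$, the following are equivalent:
\begin{enumerate}
\item Every countable conical refinement monoid that has an order-unit is realized by an action of~$G$ on a compact space.
\item The monoid~$M_{F_\omega}$ is realized by an action of~$G$ on a compact space.
\item Some subgroup of finite index of~$G$ maps onto~$F_\omega$.
\end{enumerate}
\end{theorem}

Here the isomorphism is one of monoids: the class of the whole space is not prescribed.

\begin{proof}
Again Proposition~\ref{P:Monoid} gives $(1)\Rightarrow(2)$. Assume~(2). As the space is compact, the orbit given by Theorem~\ref{T:Main} is finite. So the corresponding stabilizer has finite index, and it maps onto~$F_\omega$.

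Assume that~$H$ has finite index in~$G$ and maps onto~$F_\omega$. By Lemma~\ref{L:Fomega}, each monoid as in~(1) is realized by an action of~$H$ on a compact space~$X$. Then $G\times_HX$ is compact, and Lemma~\ref{L:Restrict} applies.
\end{proof}

Subgroups of finite index of finitely generated groups are finitely generated, so we obtain:

\begin{corollary}
No action of a finitely generated group on a compact space realizes~$M_{F_\omega}$.
\end{corollary}

\section{Exchange rings and regular rings}\label{S:Rings}

Rings are unital in this section. Let~$V(R)$ be the monoid of isomorphism classes of finitely generated projective right $R$-modules. For an ideal~$A$ of~$R$, let~$V(A)$ be the set of classes~$[P]$ with $P=PA$.

A ring~$R$ is an \emph{exchange ring} if for each $a\in R$ there is an idempotent $e\in Ra$ with $1-e\in R(1-a)$. Regular rings are exchange rings. Factor rings of an exchange ring are exchange rings, and so are the endomorphism rings of its finitely generated projective modules. A nonzero exchange ring with no nontrivial idempotents is local. For these facts see~\cite{Nich,Warf}. We also use \cite[Proposition~1.4]{AGOP}: for every ideal~$A$ of an exchange ring~$R$, the assignment $P\mapsto P/PA$ induces an isomorphism
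\begin{equation}\label{E:AGOP}
V(R)/V(A)\cong V(R/A).
\end{equation}

\begin{theorem}\label{T:Rings}
Let~$R$ be an exchange ring with $V(R)\cong M_Q$. Then some factor ring of~$R$ is a matrix ring over a local ring~$L$ whose group of units maps onto~$Q$. If~$R$ is regular, then~$L$ is a division ring.
\end{theorem}

\begin{proof}
Identify~$V(R)$ with~$M_Q$. For an ideal~$N$ of~$M_Q$, let~$A(N)$ be the sum of the trace ideals of the modules with class in~$N$. If $P=PA(N)$, then~$P$ is a quotient, hence a summand, of a finite direct sum of such modules. So $V(A(N))=N$. Put $A=A(J)$, and put $A_i=A(J_j+J_k)=A(J_j)+A(J_k)$ whenever $\{i,j,k\}=\{1,2,3\}$. Then $A_i+A_j=A$ for $i\ne j$.

Bars denote reduction modulo~$A$. By~\eqref{E:AGOP} and Proposition~\ref{P:Monoid}(2), the rank induces an isomorphism $V(\overline R)\cong\NN$. Fix a module~$C$ of class~$c$. Then~$\overline C$ is indecomposable, and $\overline R\cong\overline C^{\,n}$ as a module, where $n=\rk[R]$. So $L=\End\overline C$ is local and~$\overline R$ is the ring of $n\times n$ matrices over~$L$. If~$R$ is regular, then~$L$ is regular and local, hence a division ring. Let~$\Gamma$ be the group of units of~$L$. By Lemma~\ref{L:Rigid}, it suffices to construct a $\Gamma$-cover of~$T$.

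Consider the pairs $(P,g)$, where $[P]\in T$ and $g\colon\overline P\to\overline C$ is an isomorphism. Identify $(P,g)$ with $(P',g')$ if $g'\overline f=g$ for some isomorphism $f\colon P\to P'$. On the set~$\tT$ of classes put
\[
\gamma(P,g)=(P,\gamma g),\qquad(P,g)+[W]=(P\oplus W,g),\qquad\pi(P,g)=[P],
\]
noting that $\overline W=0$ for $[W]\in J$. The map~$\pi$ is onto, since $\overline P\cong\overline C$ whenever $[P]\in T$. If $f\colon P\to P'$ is any isomorphism, then $(P',g')=(P,g'\overline f)$ lies in the $\Gamma$-orbit of $(P,g)$. So (C1) holds.

Let $(P,g)$ and $(P',g')$ be given, and put $\theta=(g')^{-1}g$. Lift~$\theta$ and~$\theta^{-1}$ to maps $f\colon P\to P'$ and $f'\colon P'\to P$. In the exchange ring $\End P$ there is an idempotent $e=bf'f$ with $1-e\in(\End P)(1-f'f)$. Thus $\overline e=1$, so~$eP$ has rank one. The map $ebf'$ is a left inverse of the restriction of~$f$ to~$eP$. Hence~$f$ restricts to an isomorphism, inducing~$\theta$, between the summands~$eP$ of~$P$ and~$f(eP)$ of~$P'$. Their complements have rank zero. This proves~(C2).

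Suppose that $(P,g)\equiv_i(P',g')$ and $(P,g)\equiv_j(P',g')$, and let~$k$ be the third index. Reducing the witnessing isomorphisms modulo~$A_i$ and~$A_j$ respectively, we get isomorphisms
\[
P/PA_i\to P'/P'A_i\quad\text{and}\quad P/PA_j\to P'/P'A_j
\]
that both induce~$\theta$. Put $B=A_i\cap A_j$. As~$P$ is projective and $A_i+A_j=A$, the module $P/PB$ is the pullback of $P/PA_i$ and $P/PA_j$ over~$\overline P$. The same holds for~$P'$. Therefore $P/PB\cong P'/P'B$. By~\eqref{E:AGOP}, $[P]+r=[P']+t$ for some $r,t\in V(B)$. Moreover
\[
V(B)\subseteq V(A_i)\cap V(A_j)=(J_j+J_k)\cap(J_i+J_k)=J_k.
\]
So $[P]\equiv_{ij}[P']$, which proves~(C3).
\end{proof}

\begin{corollary}
If~$Q$ is not abelian, then~$M_Q$ is not isomorphic to~$V(R)$ for any regular ring~$R$ all of whose simple artinian factors are matrix rings over fields.
\end{corollary}

We do not know whether~$M_{F_2}$ is isomorphic to~$V(R)$ for some regular ring~$R$.

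\end{document}
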